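\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Turning coherent and incoherent atomic wave-packets into a single bright soliton in driven tilted optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A resonantly driven tilted lattice is known to split a condensate into several bright solitons when the interaction constant lies in a window $g_{min}<g<g_{max}$, and to produce incoherent self-trapping above this window. We prove that both limits disappear if the amplitude and phase of the drive are varied in time. For every $g\neq0$, a spatially uniform force can bring any initial state of the infinite lattice arbitrarily close to any other state of the same norm. In particular, it can put an arbitrarily large fraction of the atoms into one prescribed soliton. We then treat packets with given generic site populations and random phases. A single protocol, based on a chirped drive, converts such an incoherent ensemble into a coherent soliton with probability arbitrarily close to one. The results hold for the mean-field lattice equation with a sufficiently high driving frequency.
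\end{abstract}

\maketitle

{\em Introduction.}
Repulsive atoms can form a bright soliton if an optical lattice makes their effective mass negative, as first observed in Ref.~\cite{Eier04}. Kolovsky \cite{Kolo10} proposed to obtain the negative mass by driving a tilted lattice at the Bloch frequency. His simulations, with a drive of constant amplitude and phase, show that a Gaussian condensate breaks into several solitons for $g_{min}<g<g_{max}$. For larger $g$ coherence is lost, and only part of the atoms stays trapped, in an incoherent packet. Solitons have since been observed in a shaken lattice \cite{Mitc21} and in a static one \cite{Crui25}, and soliton trains have been designed by Floquet engineering \cite{Blan22}.

It is natural to ask which states such a drive can create at all. Numerical optimal control prepares many states of a condensate in a shaken lattice \cite{Dupo21}, and Ref.~\cite{Dion24}, which includes interactions, poses the description of reachable states as a general problem. The controllability theorems known to us use controls with spatial structure, such as superlattices for lattice bosons \cite{Hu25} or families of non-uniform potentials for the nonlinear Schr\"odinger equation \cite{Duca,Ners26}. A uniform force on an infinite lattice is much more limited. Without interactions it can only shift the quasimomentum distribution rigidly.

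Here we show that any nonzero interaction removes this limitation in the model of Ref.~\cite{Kolo10}. Every state can be approached from every other, and even the coherence of a random-phase packet can be restored. We borrow two classical ideas. One is that a recurrent drift can be effectively reversed \cite{Lobr74,Jurd97}. The other is phase-stable acceleration, or autoresonance \cite{McMi45,Faja01}, which has been applied to chirped lattices in Ref.~\cite{Armo19}.

\bigskip
\noindent
{\em The model.}
We set $\hbar$ and the lattice period $d$ to unity. The amplitudes $a_l$, $l\in\mathbb Z$, obey
\begin{equation}
\label{1}
\begin{split}
i\dot a_l={}&-\frac J2(a_{l+1}+a_{l-1})+g|a_l|^2a_l\\
&+[F-F_\omega\cos(\omega t+\phi)]\,l\,a_l ,
\end{split}
\end{equation}
with fixed $J>0$ and $g\ne0$. A {\em protocol} is a choice of piecewise constant $F_\omega(t)$ and $\phi(t)$ on a finite interval $[0,T]$. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the $\ell^2$ and $\ell^1$ norms, and $I(a)=(|a_l|^2)_{l\in\mathbb Z}$ for the site populations.

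Our results hold in each of two regimes.

(A) The drive is resonant and weak: $\omega=F$ and $F_\omega\le K_0F$, where $K_0\in(0,1]$ is as small as we please.

(B) The tilt $F$ has any fixed value, and $F_\omega\le6\omega$.

\noindent
In both regimes the protocol exists for all sufficiently large $\omega$, and its duration stays bounded as $\omega\to\infty$. How large $\omega$ must be depends on the data and on the required accuracy.

\medskip
\noindent
{\bf Theorem 1.} {\em For any unit vectors $a^{in},a^{out}\in\ell^2(\mathbb Z)$ and any $\varepsilon>0$, there is a protocol under which the solution of (\ref{1}) with $a(0)=a^{in}$ satisfies $\|a(T)-a^{out}\|<\varepsilon$.}
\medskip

For the second theorem, call a population vector $P$, with $\sum_lP_l=1$, {\em nondegenerate} if all $P_l$ are positive and the differences $P_{l+1}-P_l$ are nonzero and pairwise distinct.

\medskip
\noindent
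{\bf Theorem 2.} {\em Let $P$ be nondegenerate, $a^{out}$ a unit vector, and $\varepsilon>0$. There is an $\eta>0$ with the following property. For every probability distribution $\mu$ of initial states with $\|I(a(0))-P\|_1\le\eta$, there is a single protocol for which}
\begin{equation}
\label{2}
\mu\Big\{\min_\chi\|a(T)-e^{i\chi}a^{out}\|<\varepsilon\Big\}>1-\varepsilon .
\end{equation}

Nothing is assumed about the distribution of the initial phases. The Gaussian packet of Ref.~\cite{Kolo10} has $P_l\propto x^{l^2}$ with $x=e^{-1/\sigma_0^2}$. The differences $x^{(l+1)^2}-x^{l^2}$ are distinct nonzero polynomials in $x$, so $P$ is nondegenerate whenever $x$ is transcendental. This covers all but countably many widths. By Lindemann's theorem it covers every rational $\sigma_0^2$, including the value $\sigma_0=20$ used there.

To remove the force term, put $a_l=e^{-il\theta}c_l$ with $\dot\theta=F-F_\omega\cos(\omega t+\phi)$ and $\theta(0)=0$. Then
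\begin{equation}
\label{3}
i\dot c_l=-\tfrac12\,(u\,c_{l+1}+\bar u\,c_{l-1})+g|c_l|^2c_l ,
\end{equation}
where $u=Je^{-i\theta(t)}$. We shall regard the complex hopping $u(t)$ as a control. Equation (\ref{3}) conserves the norm, and the populations $I_l=|c_l|^2$ obey
\begin{equation}
\label{4}
\dot I_l={\rm Im}\,z_{l-1}-{\rm Im}\,z_l ,\qquad z_l=u\,\bar c_lc_{l+1}.
\end{equation}

Let $c$ and $c'$ be solutions of norm at most $2$, with controls $u$ and $u'$ bounded by $J$. For $t\le T$,
\begin{equation}
\label{5}
\begin{split}
\|c(t)-c'(t)\|\le C_T\Big(&\|c(0)-c'(0)\|\\
&+\sup_{\tau\le T}\Big|\int_0^\tau(u-u')\,dt\Big|\Big).
\end{split}
\end{equation}
To see this, subtract the two integral equations, integrate the term containing $u-u'$ by parts using the boundedness of $\dot c'$, and apply Gronwall's inequality.

\bigskip
\noindent
{\em Dynamics for $dF\gg J$.}
Consider regime (A). Let $K=F_\omega/\omega$ and $\phi$ change only after whole driving periods. On each period $\theta=\omega t-K[\sin(\omega t+\phi)-\sin\phi]$ modulo $2\pi$. Hence $a=c$ at the end of each period, and the average of $Je^{-i\theta}$ over the period is
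\begin{equation}
\label{6}
J{\cal J}_1(K)\,e^{i(\phi-K\sin\phi)},
\end{equation}
where ${\cal J}_n$ is a Bessel function. For small $K$ this is the effective hopping $\widetilde Je^{i\phi}$ of Ref.~\cite{Kolo10}. As $K\le K_0$ and $\phi$ vary, (\ref{6}) takes every value in the disc of radius $u_0=J{\cal J}_1(K_0)$.

Let $u(t)$ be any piecewise continuous control with $|u|\le u_0$. Approximate it in $L^1$ by a step function, move the jumps to multiples of $2\pi/\omega$, and realize each step by (\ref{6}). The last term in (\ref{5}) then becomes arbitrarily small as $\omega$ grows. Thus Eq.~(\ref{1}) reproduces the evolution map of (\ref{3}) with control $u$ to any accuracy, uniformly on the ball $\|c\|\le2$.

It therefore suffices to prove both theorems for Eq.~(\ref{3}), with an arbitrary bound $|u|\le u_0$. Complex conjugation maps $(g,u)$ to $(-g,-\bar u)$. After rescaling time we may assume $g=1$.

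\bigskip
\noindent
{\em Coherent wave-packets.}
We now prove Theorem 1. Let $R$ be the closure of the set of states reachable from $a^{in}$. It is a closed subset of the unit sphere, and by continuity it is invariant under every controlled evolution. We must show that it is the whole sphere. Define the on-site and hopping flows
\begin{equation}
\label{7}
({\cal N}_tc)_l=e^{-it|c_l|^2}c_l ,\qquad
{\cal L}_w=e^{\frac i2(wS+\bar wS^\dagger)},
\end{equation}
where $(Sc)_l=c_{l+1}$ and $w\in\mathbb C$.

{\em Step 1: $R$ is invariant under all ${\cal N}_t$ and ${\cal L}_w$.} For $t\ge0$, ${\cal N}_t$ is the evolution with $u=0$. Given $c$, Dirichlet's approximation theorem, applied to more and more sites, gives times $t_j\to\infty$ with ${\cal N}_{t_j}c\to c$. Hence ${\cal N}_{-t}c=\lim_j{\cal N}_{t_j-t}c$, and $R$ is invariant under ${\cal N}_t$ for all real $t$.

Let $\Phi^u_\tau$ be the evolution with constant control $u$. Uniformly on the sphere,
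\[
{\cal N}_{-\tau}\Phi^u_\tau c={\cal L}_{\tau u}c+O(\tau^2).
\]
Since ${\cal L}_w$ is unitary, $({\cal N}_{-t/j}\Phi^u_{t/j})^jc\to{\cal L}_{tu}c$ as $j\to\infty$. This proves the claim. We denote by $\Gamma$ the group generated by the maps (\ref{7}).

{\em Step 2: states with rationally independent populations are dense in $R$.} Let $(n_l)$ be a nonzero, finitely supported integer sequence, and put $h(c)=\sum_ln_l|c_l|^2$. There are countably many such functions. By Baire's theorem it is enough to show that $h$ cannot vanish on a nonempty relatively open subset of $R$.

Suppose that it vanishes near $c^0\in R$. The function $h({\cal L}_{w_1}{\cal N}_{t_1}\cdots{\cal L}_{w_j}{\cal N}_{t_j}c^0)$ is real-analytic in its parameters and vanishes when they are small. So $h=0$ on the whole orbit $\Gamma c^0$.

Take any $c$ in this orbit. Put $\hat c(q)=\sum_lc_le^{-iql}$, $\nu(q)=\sum_ln_le^{iql}$, and
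\[
G(q,q')=\hat c(q)\,\overline{\hat c(q')}\,\nu(q-q').
\]
The identity $h({\cal L}_wc)=0$ reads
\begin{equation}
\label{8}
\iint G(q,q')\,e^{i\,{\rm Re}[w(e^{iq}-e^{iq'})]}\,dq\,dq'=0
\end{equation}
for all $w\in\mathbb C$. By uniqueness of the Fourier transform in the plane, the image of the finite complex measure $G\,dq\,dq'$ under $(q,q')\mapsto e^{iq}-e^{iq'}$ is zero.

Outside a null set this map is two-to-one. Its two preimages are exchanged by the measure-preserving involution $(q,q')\mapsto(q'+\pi,q+\pi)$. Therefore $G(q,q')=-G(q'+\pi,q+\pi)$ almost everywhere. Since $|\nu(q)|=|\nu(-q)|\neq0$ almost everywhere, taking moduli gives
\[
|\hat c(q)|\,|\hat c(q')|=|\hat c(q+\pi)|\,|\hat c(q'+\pi)| .
\]
Squaring and integrating over $q'$, we find that $|\hat c|^2$ has period $\pi$. Its first Fourier coefficient vanishes, so
\[
\Lambda(c):=\sum_l\bar c_lc_{l+1}=0\quad\mbox{for all }c\in\Gamma c^0 .
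\]

Now let $Q(c)=\sum_l|c_l|^4$. For real $w$, Eqs.~(\ref{4}) and (\ref{7}) give
\begin{equation}
\label{9}
\begin{split}
\frac{d}{dw}Q({\cal L}_wc)\Big|_{w=0}
&=2\sum_l(I_{l+1}-I_l)\,{\rm Im}(\bar c_lc_{l+1})\\
&=2\,{\rm Re}\,\frac{d}{dt}\Lambda({\cal N}_tc)\Big|_{t=0}.
\end{split}
\end{equation}
The right-hand side vanishes on the orbit. Hence $Q({\cal L}_wc^0)=Q(c^0)>0$ for all real $w$.

But the hopping flow disperses. Its matrix elements have moduli $|{\cal J}_{l-m}(w)|$, which tend to zero uniformly as $w\to\infty$. So $\sup_l|({\cal L}_wc)_l|\to0$ for finitely supported $c$, and by density for all $c\in\ell^2$. Thus $Q({\cal L}_wc^0)\to0$, a contradiction.

{\em Step 3: $R$ is the whole sphere.} Suppose the populations of $c\in R$ are rationally independent. By Kronecker's theorem, the closure of $\{{\cal N}_tc\}$ contains $Dc$ for every diagonal unitary $D$. Step 2 and continuity then give $DR\subset R$ for every such $D$.

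Consider the bounded anti-Hermitian operators $B$ with $e^{tB}R\subset R$ for all real $t$. By the product and commutator formulas for exponentials, they form a real Lie algebra. It contains $i(S+S^\dagger)$, $S-S^\dagger$, and $i\Pi_l$, where $\Pi_l$ projects on site $l$. Since
\[
[i\Pi_l,[i\Pi_{l+1},B]]=\Pi_lB\Pi_{l+1}+\Pi_{l+1}B\Pi_l ,
\]
it contains both hopping generators of each single bond. Together with the $i\Pi_l$, these generate all anti-Hermitian matrices on any finite block of sites.

So $R$ is invariant under all unitaries acting on finitely many sites. The orbit of a unit vector under these unitaries is dense in the sphere. This proves Theorem 1. $\square$

\bigskip
\noindent
{\em Incoherent wave-packets.}
The waiting times in Step 1 depend on the state, so that argument does not apply to an ensemble. For Theorem 2 we move the atoms instead across one bond at a time, in a way that is insensitive to the phases.

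By a {\em random control} we mean a control of fixed duration, bounded by $u_0$, which depends on finitely many random phases chosen independently of the state. For population vectors $P$ and $P'$, write $P\Rightarrow P'$ if the following holds for every $\varepsilon>0$. There is a random control under which each initial state with $I(c)=P$ ends with $\|I(c)-P'\|_1<\varepsilon$, with probability greater than $1-\varepsilon$.

This property is stable. If $\|I(c)-P\|_1\le\eta$, then $c$ is within $\sqrt\eta$ of the state with the same phases and populations exactly $P$. By (\ref{5}), a control that achieves accuracy $\varepsilon/2$ for $P$ achieves accuracy $\varepsilon$ for all such $c$, provided $\eta$ is small. It follows that $\Rightarrow$ is transitive: choose the second control first, and then make the first one accurate enough.

Bond $m$ joins sites $m$ and $m+1$. Its frequency is $\Omega_m=P_{m+1}-P_m$. Fix a bond $k$, and let $P(s)$ be obtained from $P$ by moving population $s$ from site $k$ to site $k+1$. Then
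\begin{equation}
\label{10}
\Omega_k(s)=\Omega_k+2s,\qquad \Omega_{k\pm1}(s)=\Omega_{k\pm1}-s,
\end{equation}
and the other frequencies do not change.

\medskip
\noindent
{\bf Lemma 1.} {\em Let $\gamma>0$. Suppose that for all $s$ between $0$ and $s_1$ we have $P_k(s),P_{k+1}(s)\ge\gamma$ and $|\Omega_k(s)-\Omega_m(s)|\ge\gamma$ for all $m\ne k$. Then $P\Rightarrow P(s_1)$.}
\medskip

{\em Proof.} We use three parameters, to be chosen in this order: a small $\kappa$ with the sign of $s_1$ and $|\kappa|\le1/10$, a large $\lambda\ge1$, and a small $b_0>0$. Define
\begin{equation}
\label{11}
\begin{gathered}
u=\frac{b\,e^{i\varphi}}{\sqrt{P_k(s)P_{k+1}(s)}},\\
\dot s=\kappa b,\qquad \dot b=\lambda b^2,\qquad \dot\varphi=\Omega_k(s).
\end{gathered}
\end{equation}
Here $s(0)=0$, $b(0)=b_0$, and $\varphi(0)$ is uniformly distributed. Physically, this is a slowly growing drive whose detuning follows the frequency of bond $k$.

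We stop when $s=s_1$. Then $b$ has reached $b_1=b_0e^{\lambda s_1/\kappa}$, and
\begin{equation}
\label{12}
\int b\,dt\le\frac1{|\kappa|},\qquad \lambda\int_0^tb^2\,dt\le b(t).
\end{equation}
For small $b_0$ we have $b_1\le1$ and $|u|\le b/\gamma\le u_0$. Below, $C$ and $C'$ denote constants that depend only on $\gamma$.

Let $s_m'(t)=\int_0^t{\rm Im}\,z_m\,dt$ be the population that has crossed bond $m$. Let $p=s-s_k'$ be the lag behind the programmed transfer, and let $\psi$ be the continuous argument of $z_k$. Initially $p=0$, and $\psi_0=\psi(0)$ is uniform on $(-\pi,\pi]$ whatever the state is. We work on the maximal time interval on which
\begin{equation}
\label{13}
\|I-P(s)\|_1<\gamma/2,\qquad |\psi|<\pi,\qquad p^2<2b .
\end{equation}

Equation (\ref{3}) gives
\[
\frac{d}{dt}(\bar c_mc_{m+1})=-i(I_{m+1}-I_m)\,\bar c_mc_{m+1}+\rho_m ,
\]
with $\sum_m|\rho_m|\le2|u|$. Therefore
\begin{equation}
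\label{14}
\dot z_m=iD_mz_m+r_m ,\qquad D_m=\dot\varphi-(I_{m+1}-I_m),
\end{equation}
where $r_m=u\rho_m+z_m\,d\ln|u|/dt$. We have the bounds
\[
\sum_m|z_m|\le Cb,\quad \sum_m|r_m|\le C\lambda b^2,\quad |\dot D_m|\le Cb .
\]

For $m\neq k$, the hypothesis and (\ref{13}) give $|D_m|\ge\gamma/2$. Write $z_m=(\dot z_m-r_m)/iD_m$, integrate by parts, and use (\ref{12}). The result is
\begin{equation}
\label{15}
\sum_{m\ne k}|s_m'(t)|\le Cb(t)+C\lambda\int_0^tb^2dt\le2Cb(t).
\end{equation}
This bound does not depend on $\lambda$. By (\ref{4}) it implies
\begin{equation}
\label{16}
\|I-P(s)\|_1\le2|p|+Cb .
\end{equation}

On the resonant bond, $D_k=2p+s_{k-1}'+s_{k+1}'$ and $\dot\psi=D_k+{\rm Im}(\rho_k/\bar c_kc_{k+1})$. Also $\dot p=\kappa b-|z_k|\sin\psi$, and (\ref{16}) gives $|z_k|=b[1+O(|p|+b)]$. With $\xi=\sin\psi-\kappa$ we obtain a perturbed pendulum,
\begin{equation}
\label{17}
\dot\psi=2p+e_1,\qquad \dot p=-b\,\xi+e_2 ,
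\end{equation}
where $|e_1|\le Cb$ and $|e_2|\le Cb(|p|+b)$.

The growth of $b$ damps this pendulum. To exploit this, we add the usual cross term to its energy:
\begin{equation}
\label{18}
E=\frac{p^2}b+1-\cos\psi-\kappa\psi+\frac\lambda4\,p\,\xi .
\end{equation}
Differentiating,
\begin{equation*}
\begin{split}
\dot E={}&-\lambda p^2+\frac{2pe_2}b+\xi e_1-\frac\lambda4b\,\xi^2\\
&+\frac\lambda4\big(\xi e_2+2p^2\cos\psi+p\,e_1\cos\psi\big).
\end{split}
\end{equation*}
The terms proportional to $p^2$ add up to at most $(2C-\lambda/2)p^2$, which is nonpositive for $\lambda\ge4C$. Next,
\[
\xi e_1-\frac\lambda4b\,\xi^2\le\frac{C^2b}{\lambda}.
\]
The remaining terms are at most $C'\lambda b^{3/2}$, because $p^2<2b$. Hence, by (\ref{12}),
\begin{equation}
\label{19}
E(t)-E(0)\le\frac1{|\kappa|}\Big(\frac{C^2}\lambda+C'\lambda\sqrt{b_1}\Big).
\end{equation}

Choose $\lambda$ large, and then $b_0$ small, so that the right-hand side of (\ref{19}) and $|\lambda p\xi/4|$ are both at most $|\kappa|$. Since $2\pi+2<9$, Eq.~(\ref{18}) gives
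\begin{equation}
\label{20}
\frac{p^2}b+1-\cos\psi<1-\cos\psi_0+9|\kappa| .
\end{equation}

Suppose that $1+\cos\psi_0>9|\kappa|$. This event has probability at least $1-3\sqrt{|\kappa|}$. The left-hand side of (\ref{20}) then stays below a constant smaller than $2$, so neither $|\psi|=\pi$ nor $p^2=2b$ is reached. By (\ref{16}), $\|I-P(s)\|_1\le C\sqrt{b_1}$, which is less than $\gamma/4$ for small $b_0$.

Thus (\ref{13}) holds until $s=s_1$. Both the failure probability $3\sqrt{|\kappa|}$ and the final error $C\sqrt{b_1}$ can be made arbitrarily small. $\square$

\medskip
Lemma 1 does not allow the driven bond to cross the frequency of another bond. Such crossings cannot be avoided when the atoms are gathered on one site. The next lemma shows that each crossing can be made by driving a third bond.

\medskip
\noindent
{\bf Lemma 2.} {\em If $P$ is nondegenerate and $\delta>0$, then $P\Rightarrow P'$ for some $P'$ with $P_0'>1-\delta$.}
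\medskip

{\em Proof.} Choose $L\ge2$ with $\sum_{|l|>L}P_l<\delta$. Let $\Sigma$ be the open simplex of positive population vectors that agree with $P$ for $|l|>L$. Call the bonds $-L\le j\le L-1$ {\em inner}. The transfers $x_j$ across the inner bonds are affine coordinates on $\Sigma$.

The frequencies $\Omega_m$ with $-L-1\le m\le L$ vary on $\Sigma$. By (\ref{10}),
\begin{equation}
\label{21}
\partial\Omega_m/\partial x_j=2\delta_{m,j}-\delta_{m,j-1}-\delta_{m,j+1}.
\end{equation}
The other frequencies are constant and tend to zero as $|m|\to\infty$. Together with $0$ they form a countable compact set $Z$.

A {\em wall} is a hyperplane of one of two types, with $k$ an inner bond. The first type is $\Omega_k=\Omega_m$, where $\Omega_m$ is variable and $m\ne k$. It {\em involves} the bonds $k$ and $m$. The second type is $\Omega_k=\zeta$ with $\zeta\in Z$. It involves only $k$. The point $P$ lies on no wall.

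An inner bond is {\em free} at a point if no wall through that point involves it. This is an open condition, because $Z$ is compact. Lemma 1 applies, in both directions, to any closed segment parallel to the $x_j$ axis on which $j$ is free. Call two points {\em equivalent} if they are joined by a finite chain of such segments.

{\em The set $\Sigma'$ of points lying on at most one wall is connected.} By (\ref{21}), a linear relation $\sum_m\alpha_m\nabla\Omega_m=0$ means that $2\alpha_j=\alpha_{j-1}+\alpha_{j+1}$ for all inner $j$. So $\alpha_m$ is affine in $m$ on at least six points. It is either zero or has at least five nonzero entries.

Any four of the gradients are therefore independent. Consequently two walls are either disjoint or meet in codimension two, and $\Sigma'$ is obtained from $\Sigma$ by removing countably many affine subspaces of codimension two. It is dense. It is also path connected, since any two of its points are joined within it by straight segments through a generic third point.

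{\em Every wall is transversal to the axis of some inner bond that it does not involve.} For $\Omega_k=\zeta$, take an inner neighbor of $k$. For $\Omega_k=\Omega_m$, relabel so that $k<m$, and take $k-1$ or $m+1$ if either is inner. If neither is, then $m-k\ge2L-1\ge3$, and we take $k+1$. In each case (\ref{21}) shows that the equation of the wall has derivative $\pm1$ in the chosen direction.

{\em Every $y\in\Sigma'$ has a neighborhood in which all points are equivalent.} If $y$ lies on no wall, all inner bonds are free in a small coordinate cube around $y$, and the claim follows.

Otherwise, let $j$ be the bond just constructed for the wall through $y$. It is free in a small cube around $y$. The line through $y$ parallel to the $x_j$ axis is contained in no wall, so it meets the walls in a countable set. Pick a point $y'$ of this line that is inside the cube and on no wall. A small neighborhood of $y'$ consists of equivalent points. Translating it along the line gives a neighborhood of $y$, each point of which is joined to that neighborhood of $y'$ by a free segment. This proves the claim.

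Since $\Sigma'$ is connected, all its points are equivalent to $P$. Since it is dense in $\Sigma$, it contains a point $P'$ with $P_0'>1-\delta$. $\square$

\medskip
{\em Proof of Theorem 2.} Let $v$ be the unit vector located on site $0$. Theorem 1 gives a control that takes $v$ to within $\varepsilon/3$ of $a^{out}$. By (\ref{5}) and invariance under a global phase, there is an $r>0$ such that this control takes every state within $r$ of $e^{i\chi}v$ to within $2\varepsilon/3$ of $e^{i\chi}a^{out}$.

Apply Lemma 2 with $3\delta<\min(r^2,\varepsilon)$. By the stability of $\Rightarrow$, there are an $\eta>0$ and a random control with the following property. Each state with $\|I(c)-P\|_1\le\eta$ ends with $\|I(c)-I(v)\|_1<3\delta$, with probability greater than $1-\delta$. Such a final state is within $\sqrt{3\delta}<r$ of some $e^{i\chi}v$.

By Fubini's theorem, some fixed value of the random phases succeeds on a set of initial states of $\mu$-measure greater than $1-\delta$. Fix this value and append the first control. Finally, realize the combined control by Eq.~(\ref{1}) with uniform error less than $\varepsilon/3$. This gives (\ref{2}). $\square$

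\bigskip
\noindent
{\em Dynamics for $dF<J$.}
It remains to treat regime (B), in which the tilt may be weak or absent. We use the standard renormalization of hopping by fast driving \cite{Dunl86}. Let $K$ and $\phi$ again change only after whole periods. On each period $\theta=Ft-K[\sin(\omega t+\phi)-\sin\phi]$, and the average of $Je^{-i(\theta-Ft)}$ is
\begin{equation}
\label{22}
J{\cal J}_0(K)\,e^{-iK\sin\phi}.
\end{equation}
The interval $\pi\le K\le6$ contains a zero of ${\cal J}_0$, and $|{\cal J}_0(\pi)|>1/4$. For these $K$ the factor $e^{-iK\sin\phi}$ covers the unit circle. So (\ref{22}) takes every value in the disc of radius $u_0=J/4$.

Given a control with $|u|\le u_0$, approximate $u(t)e^{iFt}$ by a step function and realize each step by (\ref{22}). As before, the last term in (\ref{5}) becomes arbitrarily small for large $\omega$.

At the end, append half a period with $K=\pi$. It adds $\pi F/\omega+2\pi\sin\phi$ to $\theta$ and changes $c$ only by $O(1/\omega)$. Choose $\phi$ so that the final $\theta$ is a multiple of $2\pi$. Then $a=c$, and both theorems follow for every value of $J/F$.

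\bigskip
\noindent
{\em Conclusions.}
With a time-dependent amplitude and phase of the drive, neither $g_{min}$ nor $g_{max}$ restricts the creation of solitons. The target $a^{out}$ may be a wide soliton, a moving one, or a discrete breather at any chosen position, and the fraction of atoms lost can be made as small as desired.

The soliton can also be kept. The one-dimensional cubic discrete nonlinear Schr\"odinger equation has ground states of every norm, and the set of ground states of a given norm is orbitally stable in $\ell^2$ \cite{Wein99}. For $g>0$ their staggered versions are the gap solitons of (\ref{1}) with $F=F_\omega=0$. If one of these is the target and both fields are switched off at time $T$, the state stays close to this set of solitons for all later times.

Theorem 2 shows that the incoherence of a packet with nondegenerate populations can be undone. For independent uniform phases, the initial single-particle density matrix is diagonal. By (\ref{2}), the final one has expectation value at least $(1-\varepsilon)^3$ in the state $a^{out}$. There is no conflict with Liouville's theorem, because the ensemble is thin in the directions of the populations.

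The theorem also applies to the ensemble by which Ref.~\cite{Kolo10} models quantum fluctuations of $N$ atoms. There the mean of $\|I(a)-P\|_1$ is at most $N^{-1/2}\sum_l\sqrt{P_l}$. For a Gaussian packet and large $N$, the condition on the populations therefore holds with probability close to one.

The assumption $g\neq0$ is necessary. The linear part of (\ref{3}) only changes the phase of $\hat c(q)$, and the nonlinear term has norm at most $|g|$ on the unit sphere. Hence $|\hat c(q)|$ changes by at most $|g|T$ in $L^2(dq/2\pi)$. Reshaping the quasimomentum distribution thus takes a time of order at least $1/|g|$, and this lower bound on time takes the place of $g_{min}$.

These results concern the single-band mean-field equation. The protocols depend on $g$ and on the initial state (Theorem 1) or ensemble (Theorem 2). We have not estimated the tolerance $\eta$, the required frequency, or the total duration, which may be very long. Finding short protocols is the main remaining problem for experiment.

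\end{document}
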